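\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{df*}{Definition}

\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\hT{\widehat{\mathbb T}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\epsilon{\varepsilon}

\title{A sharp comparison theorem for polymatroid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Huh, Kim, Kummer and Lorscheid proved that the universal pasture of a polymatroid maps bijectively onto its universal tract. In other words, the $3$-term Pl\"ucker relations imply every Pl\"ucker relation with two nonzero terms. We study what they imply about relations of arbitrary length.

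Over any tract, we show that all Pl\"ucker relations follow from the $3$-term relations by one rule of rank $2$. For the triangular hyperfields $\T_q$, and more generally for every \emph{triangle law}, we determine exactly which sums occur as Pl\"ucker sums of weak representations. They form the null set of a perfect tract, and this classifies the excellent tracts with the given $3$-term relations. We deduce that every weak $\T_q$-representation of rank $r\geq2$ is a strong $\T_{cq}$-representation for $c=(r-1)/\log_2r$, and that this constant is optimal. We also describe the Pl\"ucker sums of Lorentzian polynomials up to closure. For these, the optimal exponent is $1+(r-1)/\log_2r$ and the optimal approximate exchange constant is $r2^{r-1}$.
\end{abstract}

\maketitle

\section*{Introduction}

Over a field, a function on the bases of a matroid that satisfies the $3$-term Pl\"ucker relations satisfies all Pl\"ucker relations. The same holds for oriented and valuated matroids, and Murota's local exchange theorem extends the valuated case to M-convex functions \cite[Thm.\ 6.4]{Murota}. Dress and Wenzel \cite{DW} explained this phenomenon through the orthogonality of vectors and covectors, which they called \emph{perfection}. Baker and Bowler \cite{BB} carried their idea over to tracts and observed that over some tracts, among them the triangular hyperfield, the $3$-term relations do not suffice. Sufficient conditions for perfection were found by Bowler and Pendavingh \cite{BP} and by Baker and Zhang \cite{BZ}.

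Baker, Huh, Kim, Kummer and Lorscheid \cite{BHKKL} extended the theory to polymatroids. A representation is \emph{weak} if it satisfies the $3$-term relations and \emph{strong} if it satisfies all Pl\"ucker relations, and a tract is \emph{excellent} if the two notions agree for all polymatroids. Their \emph{comparison theorem} \cite[Thm.\ I]{BHKKL} says that the morphism $P_J\to T_J$ from the universal pasture of a polymatroid $J$ to its universal tract is bijective. They also show that perfect tracts and degenerate tracts are excellent \cite[Thm.\ J]{BHKKL}.

\subsection*{Motivation}
We call the left hand side of a Pl\"ucker relation a \emph{Pl\"ucker sum}. The comparison theorem says that a Pl\"ucker sum of a weak representation is null if it has two nonzero terms. This leads to the question of which longer sums can occur.

The question matters most for Viro's triangular hyperfields $\T_q$ \cite{Viro}, which are closely tied to Lorentzian polynomials \cite{BHKL1,BHKL2}. For $0<q<\infty$, a sum $\sum t_j$ of nonnegative reals is null in $\T_q$ if $t_e^{1/q}\leq\sum_{j\neq e}t_j^{1/q}$ for all $e$. The two limits $\T_0$ and $\T_\infty$ are excellent. In between, Baker, Huh, Kummer and Lorscheid showed that there is no constant $c$ for which all weak $\T_1$-representations are strong $\T_c$-representations \cite[Prop.\ 8.2 and Cor.\ 8.3]{BHKL2}. We answer the question completely for this family.

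\subsection*{The rank \texorpdfstring{$2$}{2} criterion}
Our first result concerns arbitrary tracts. We say that a tract is \emph{perfect in rank $2$} if vectors and covectors are orthogonal for every matroid of rank $2$ over it. Closing the null set of a tract $F$ under this rule yields a tract $\overline F$ with the same elements and the same null sums of at most three terms (Definition \ref{df:closure}). The following summarizes Theorem \ref{thm:rank2}, Corollary \ref{cor:comparison} and Example \ref{ex:notperfect}.

\begin{thmA}\label{thmA}
\leavevmode
\begin{enumerate}
\item Every tract that is perfect in rank $2$ is excellent. This class contains all perfect and all degenerate tracts, and it contains tracts of neither kind.
\item For every polymatroid $J$, the morphism $P_J\to T_J$ is a bijection under which
\[
 N_{P_J}\ \subseteq\ N_{T_J}\ \subseteq\ N_{\overline{P_J}}.
\]
\end{enumerate}
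\end{thmA}

This contains Theorems I and J of \cite{BHKKL}. The proof of (1) refines the induction in \cite[Thm.\ 3.46]{BB}. That the $3$-term relations already control all Pl\"ucker sums with at most three terms can also be deduced from \cite{BB,BZ}. What we add is that perfection in rank $2$ accounts for all longer ones.

\subsection*{The exact comparison theorem}

\begin{df*}
A \emph{triangle law} is a continuous commutative operation $\oplus$ on $\R_{\geq0}$ that is non-decreasing in each argument and satisfies $a\oplus0=a$ and $c(a\oplus b)=ca\oplus cb$. The tract $\T_\oplus$ is the monoid $\R_{\geq0}$ with the null set generated by those sums $a+b+c$ for which $a\leq b\oplus c$, $b\leq a\oplus c$ and $c\leq a\oplus b$.
\end{df*}

We do not assume associativity. For $a\oplus b=(a^{1/q}+b^{1/q})^q$, the weak representations over $\T_\oplus$ are those over $\T_q$. For $\oplus=\max$, they are those over $\T_0$. Our main result is the following, which we prove in Section \ref{sec:exact}.

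\begin{thmA}\label{thmB}
Let $\oplus$ be a triangle law, $m\geq1$ and $t_0,\dotsc,t_m>0$. The following are equivalent:
\begin{enumerate}
\item $t_0+\dotsb+t_m$ is a Pl\"ucker sum of a weak $\T_\oplus$-representation of a polymatroid;
\item it is a Pl\"ucker sum of a weak $\T_\oplus$-representation of $U_{m,2m}$;
\item there are $d_0,\dotsc,d_m\geq0$ with $t_j^{-1}=\prod_{i\neq j}(d_i\oplus d_j)$ for all $j$;
\item for every index $e$ and all positive weights $(\pi_j)_{j\neq e}$,
\[
 t_e\ \leq\ \max_{j\neq e}\ t_j\prod_{i\neq e,j}\Big(1\oplus\frac{\pi_i}{\pi_j}\Big).
\]
\end{enumerate}
These sums, together with $0$, form the null set of a perfect tract $\hT_\oplus$. A tract on $\R_{\geq0}$ with the same $3$-term relations as $\T_\oplus$ is excellent if and only if its null set contains that of $\hT_\oplus$.
\end{thmA}

The case $m=1$ says that $t_0=t_1$, which is the conclusion of the comparison theorem. The case $\oplus=\max$ says that $\T_0$ is excellent. For $\T_1$, the first new case is $m=3$, where the condition on the largest term $t_0$ reads
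\[
 t_0\ \leq\ t_1+t_2+t_3+2\sqrt{t_1t_2t_3/t_0}.
\]

\subsection*{The optimal exponent}
For $m\geq2$, let
\[
 c_m\ =\ \frac{m-1}{\log_2m}.
\]
This sequence increases strictly, starting with $c_2=1$. Let $m(J)$ be the minimum of the effective ranks of $J$ and of its dual; it is at most the rank of $J$. The following is proven in Section \ref{sec:exponent}.

\begin{thmA}\label{thmC}
Let $m\geq2$ and $0<q<\infty$. If $m(J)\leq m$, then every weak $\T_q$-representation of $J$ is a strong $\T_{c_mq}$-representation. For $J=U_{m,2m}$, this fails if $c_m$ is replaced by any smaller number.
\end{thmA}

The passage from Theorem \ref{thmB} to Theorem \ref{thmC} uses an entropy inequality of Bristiel and Caputo \cite{BC}.

\subsection*{Lorentzian polynomials}
The normalized coefficients of a Lorentzian polynomial form a weak $\T_2$-representation of its support \cite[Section 3]{BHKL2}. Their Pl\"ucker sums obey a stronger constraint, in which the maximum in Theorem \ref{thmB} becomes a sum. The following is proven in Section \ref{sec:lorentzian}.

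\begin{thmA}\label{thmD}
Let $m\geq2$ and $t_0\geq t_1,\dotsc,t_m>0$. Then $(t_0,\dotsc,t_m)$ is a limit of the tuples of nonzero terms of Pl\"ucker sums of Lorentzian polynomials if and only if
\begin{equation}\label{eq:lor}
 t_0\ \leq\ \sum_{j=1}^m\ t_j\prod_{i\neq0,j}\Big(1+\frac{\pi_i}{\pi_j}\Big)
 \qquad\text{for all }\pi_1,\dotsc,\pi_m>0.
\end{equation}
In particular, such sums satisfy $t_0\leq2^{m-1}(t_1+\dotsb+t_m)$, and a Lorentzian polynomial with support $J$ is a strong $\T_{1+c_m}$-representation if $m(J)\leq m$. Both constants are optimal for $J=U_{m,2m}$.
\end{thmA}

Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV} proved that multi-affine Lorentzian polynomials of degree $r$ satisfy a symmetric exchange inequality up to a factor $2^{O(r)}$. Theorem \ref{thmD} shows that the best factor is $r2^{r-1}$ (Corollary \ref{cor:exchange}). Related inequalities between two products of coefficients appear in \cite{HX} and in the work on bounded ratios \cite{BRS,CGLWW}. See \cite[Section 8]{BHKL2} for earlier examples that separate the weak and the strong setting.

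\subsection*{What remains open}
We do not classify the excellent tracts with arbitrary $3$-term relations. In particular, we do not know whether every excellent hyperfield is perfect.

\part{Arbitrary tracts}

\section{Pl\"ucker sums}

\subsection{Tracts and representations}
We follow the conventions of \cite{BHKKL}. A \emph{tract} is an abelian group $F^\times$ with an absorbing element $0$ adjoined, together with an ideal $N_F$ of the semiring $\N[F^\times]$ such that every $a\in F$ has a unique $-a\in F$ with $a+(-a)\in N_F$. We call the elements of $N_F$ \emph{null}. When we count the terms of a sum, we count only nonzero terms. A sum with exactly one term is never null. A tract is \emph{degenerate} if all sums with at least three terms are null.

Let $J\subseteq\N^n$ be a polymatroid, that is, an M-convex set, with coordinatewise infimum $\delta^-$ and supremum $\delta^+$. The rank $\bar r$ of $\bar J=J-\delta^-$ is the \emph{effective rank} of $J$, and $\omega=\delta^+-\delta^-$ is its \emph{width}. For a tuple $\alpha$ of elements of $[n]$, let $\Sigma\alpha\in\N^n$ be the vector of multiplicities.

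Consider a function $\rho\colon[n]^{\bar r}\to F$ that changes sign under transpositions, and with $\rho(\alpha)\neq0$ precisely if $\Sigma\alpha\in\bar J$. Its \emph{Pl\"ucker sums of order $s\geq1$} are
\begin{equation}\label{eq:plucker}
 \sum_{k=0}^s\ (-1)^k\,\rho(\alpha\, i_0\dotsc\widehat{i_k}\dotsc i_s)\,\rho(\alpha\, i_kj_2\dotsc j_s),
\end{equation}
where $\alpha\in[n]^{\bar r-s}$ and $\Sigma\alpha i_0\dotsc i_sj_2\dotsc j_s\leq\omega$. Those of order $1$ are always null. The function $\rho$ is a \emph{weak representation} of $J$ if the sums of order $2$ are null, and a \emph{strong representation} if all of them are. Note that
\[
 s\ \leq\ m(J)\ =\ \min\{\bar r,\ |\omega|-\bar r\}.
\]

\subsection{Pl\"ucker data}
A function $\varphi\colon E^s\to F$ is \emph{alternating} if it changes sign under transpositions and vanishes on tuples with a repeated entry. For a set $A$, we abbreviate $A\cup\{i\}$ and $A\setminus\{i\}$ by $A+i$ and $A-i$.

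\begin{df}
Let $S=\{0,\dotsc,s\}$, $T=\{f_2,\dotsc,f_s\}$ and $E=S\sqcup T$. A \emph{Pl\"ucker datum of order $s$} is an alternating function $\varphi\colon E^s\to F$ whose support is empty or the set of bases of a matroid. It is \emph{weak} if it satisfies the $3$-term Pl\"ucker relations. Its \emph{sum} is $\sum_{k\in S}X_kY_k$, where
\[
 X_k\ =\ (-1)^k\varphi(0,\dotsc,\widehat k,\dotsc,s)
 \qquad\text{and}\qquad
 Y_k\ =\ \varphi(k,f_2,\dotsc,f_s).
\]
\end{df}

The next lemma is a local form of the natural matroid construction used in \cite{BHKKL}.

\begin{lemma}\label{lemma:datum}
Every Pl\"ucker sum \eqref{eq:plucker} is the sum of a Pl\"ucker datum of order $s$, which is weak if $\rho$ is a weak representation.
\end{lemma}

\begin{proof}
Define $\theta\colon E\to[n]$ by $\theta(k)=i_k$ and $\theta(f_k)=j_k$. Put
\[
 \varphi(x_1,\dotsc,x_s)\ =\ \rho(\alpha\,\theta(x_1)\dotsc\theta(x_s))
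\]
if the $x_i$ are distinct, and $\varphi=0$ otherwise. The sum of $\varphi$ is \eqref{eq:plucker}. Each $3$-term sum of $\varphi$ on $s+2$ distinct elements is a Pl\"ucker sum of order $2$ of $\rho$.

It remains to verify the exchange axiom. Let $A,A'$ be in the support and $a\in A\setminus A'$. If $\theta(b)=\theta(a)$ for some $b\in A'\setminus A$, we exchange $a$ and $b$. Otherwise $\theta(a)$ occurs more often in $A$ than in $A'$. The M-convexity of $J$ then lets us exchange $\theta(a)$ for an index $j$ that occurs more often in $A'$ than in $A$, and we choose $b\in A'\setminus A$ with $\theta(b)=j$.
\end{proof}

Let $\varphi$ be a datum of order $s\geq2$. For $i\in S$, the restriction $\varphi_i$ of $\varphi(i,-)$ to $(S-i)\sqcup(T-f_2)$ is a datum of order $s-1$, and it is weak if $\varphi$ is. For $k,l\in S$, we put
\[
 B_{kl}\ =\ \varphi(k,l,f_3,\dotsc,f_s).
\]

\begin{lemma}\label{lemma:descent}
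\leavevmode
\begin{enumerate}
\item Up to a global sign, $\sum_{k\in S}X_kB_{ki}$ is the sum of $\varphi_i$.
\item If $X_kY_k\neq0$, then $B_{ki}\neq0$ for some $i\in S$.
\item If $\varphi$ is weak, then $B$ satisfies the $3$-term Pl\"ucker relations, and
\begin{equation}\label{eq:covector}
 B_{ij}Y_k+B_{jk}Y_i+B_{ki}Y_j\ \in\ N_F\qquad\text{for all }i,j,k\in S.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), move $i$ to the front in $X_k$. This produces the sign $(-1)^{i-1}(-1)^{k'}$, where $k'$ is the position of $k$ in $S-i$, counted from $0$. For (2), extend the independent set $\{k,f_3,\dotsc,f_s\}$ by an element of the basis $S-k$. The relations in (3) are the $3$-term relations of $\varphi(-,-,f_3,\dotsc,f_s)$ on $S+f_2$.
\end{proof}

\section{The rank \texorpdfstring{$2$}{2} criterion}

\subsection{Perfection}
Let $\varphi\colon E^r\to F$ be a \emph{Grassmann--Pl\"ucker function}, that is, a nonzero alternating function that satisfies all Pl\"ucker relations. Elements $X,Y\in F^E$ are a \emph{vector} and a \emph{covector} of $\varphi$ if
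\[
 \sum_{j\in E}X_j\,\varphi(j,a_2,\dotsc,a_r)\in N_F
 \quad\text{and}\quad
 \sum_{k=0}^r(-1)^k\,Y_{a_k}\,\varphi(a_0,\dotsc,\widehat{a_k},\dotsc,a_r)\in N_F
\]
for all $a_0,\dotsc,a_r\in E$. This expresses the orthogonality to the cocircuits and to the circuits, respectively, as in \cite{BB}.

\begin{df}
A tract $F$ is \emph{perfect in rank $r$} if $\sum_jX_jY_j\in N_F$ for every vector $X$ and every covector $Y$ of every Grassmann--Pl\"ucker function of rank $r$. It is \emph{perfect} if it is perfect in all ranks.
\end{df}

In rank $2$, the Grassmann--Pl\"ucker functions and their covectors depend only on the $3$-term relations of $F$, and the covector condition is \eqref{eq:covector}.

\begin{thm}\label{thm:rank2}
Every tract that is perfect in rank $2$ is excellent.
\end{thm}

\begin{proof}
By Lemma \ref{lemma:datum}, it suffices to show that the sum of a weak datum is null. We use induction on the order $s$, the case $s=1$ being trivial. Let $s\geq2$. We may assume that some $X_kY_k$ is nonzero. By parts (2) and (3) of Lemma \ref{lemma:descent}, $B$ is a Grassmann--Pl\"ucker function of rank $2$ on $S$ with covector $Y$. By part (1) and the inductive hypothesis, $X$ is a vector of $B$. Hence $\sum X_kY_k$ is null.
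\end{proof}

\subsection{The closure of a tract}
Let $F'$ be the tract obtained from $F$ by declaring, in addition, all sums with at least four terms to be null.

\begin{lemma}\label{lemma:short}
The tract $F'$ is perfect in rank $2$.
\end{lemma}

\begin{proof}
Let $B$ be a Grassmann--Pl\"ucker function of rank $2$ over $F'$, with vector $X$ and covector $Y$. Let $Z=\{j\mid X_jY_j\neq0\}$. We may assume that $0\in Z$ and $|Z|\leq3$. By \eqref{eq:covector},
\begin{equation}\label{eq:pivot}
 B_{ij}Y_0+B_{j0}Y_i+B_{0i}Y_j\ \in\ N_F\qquad\text{for all }i,j.
\end{equation}
Since $B\neq0$ and $Y_0\neq0$, some $B_{0i}$ is nonzero.

\smallskip\noindent\textbf{Case 1:} There is an $i$ with $B_{0i}\neq0$ such that $X_jB_{0j}Y_i=0$ for all $j$. Then \eqref{eq:pivot} gives $X_jB_{ji}=(B_{0i}/Y_0)X_jY_j$ for all $j$. So $\sum X_jY_j$ is a multiple of the null sum $\sum_jX_jB_{ji}$.

\smallskip\noindent\textbf{Case 2:} There is no such $i$. Then some $X_jB_{0j}$ is nonzero, and $B_{0i}\neq0$ implies $Y_i\neq0$. Thus $Y_j=0$ implies $B_{0j}=0$, and then \eqref{eq:pivot} gives $B_{ij}=0$ for all $i$. So only the indices $j\in Z$ contribute to the null sums $\sum_jX_jB_{ji}$.

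The sum for $i=0$ has a nonzero term, and hence at least two. Therefore $|Z|=3$, say $Z=\{0,1,2\}$, and $B_{01}\neq0$. The sums for $i=0$ and $i=1$ yield $X_1B_{01}=X_2B_{20}$ and $X_0B_{01}=X_2B_{12}$. Hence
\[
 \frac{B_{01}}{X_2}\,(X_0Y_0+X_1Y_1+X_2Y_2)\ =\ B_{12}Y_0+B_{20}Y_1+B_{01}Y_2,
\]
which is null.
\end{proof}

\begin{df}\label{df:closure}
Consider all ideals between $N_F$ and $N_{F'}$ that define a tract which is perfect in rank $2$. The \emph{closure} $\overline F$ of $F$ is the tract whose null set is their intersection.
\end{df}

This family is nonempty by Lemma \ref{lemma:short}. All its members have the same $3$-term relations, so $\overline F$ is perfect in rank $2$. A degenerate tract satisfies $F=F'$ and is therefore perfect in rank $2$.

\subsection{The comparison map}
The tracts $P_J$ and $T_J$ represent the functors of weak and of strong representations of $J$ up to scaling \cite[Props.\ D and H]{BHKKL}. The canonical morphism $P_J\to T_J$ is surjective by construction.

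\begin{cor}\label{cor:comparison}
The morphism $P_J\to T_J$ is bijective, and $N_{P_J}\subseteq N_{T_J}\subseteq N_{\overline{P_J}}$. In particular, $P_J$ and $T_J$ have the same null sums with at most three terms.
\end{cor}

\begin{proof}
The identity map $P_J\to\overline{P_J}$ corresponds to a class of weak representations over $\overline{P_J}$. These are strong by Theorem \ref{thm:rank2}. So the identity map factors as $P_J\to T_J\to\overline{P_J}$. The first map is surjective, hence both are bijective.
\end{proof}

\begin{ex}\label{ex:notperfect}
Recall that a sum is null in $\T_0$ if it is zero or attains its maximum twice. Let $F=\R_{\geq0}$. Declare a sum with at most three terms null if it is null in $\T_0$, and a longer sum null if it is null in $\T_1$. This is a tract, and it is not degenerate.

The tract $F$ is perfect in rank $2$. Indeed, let $B,X,Y$ be as above and $t_j=X_jY_j$, with largest term $t_0>0$. Among the $i$ with $B_{0i}>0$, choose one that maximizes $B_{0i}/Y_i\in(0,\infty]$. Then \eqref{eq:pivot} gives $B_{ij}Y_0\leq B_{0i}Y_j$ for all $j$. So the null sum $(Y_0/B_{0i})\sum_jX_jB_{ji}$ consists of $t_0$ and of terms $t_j'\leq t_j$ for $j\neq0$. It follows that $t_0\leq\sum_{j\neq0}t_j$, and that $t_0\leq\max_{j\neq0}t_j$ if at most three $t_j$ are nonzero. Thus $\sum t_j$ is null.

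The tract $F$ is not perfect. The characteristic function of $U_{3,6}$ has $(3,1,1,1,1,1)$ both as a vector and as a covector, but $9+1+1+1+1+1$ is not null.
\end{ex}

\part{Triangular tracts and Lorentzian polynomials}

\section{The exact comparison theorem}\label{sec:exact}

Fix a triangle law $\oplus$, and note that $a\oplus b\geq\max\{a,b\}$. In this part we have $-1=1$, so we view alternating functions as functions on subsets.

\subsection{Balanced sums}
Given positive weights $\pi$, a finite set $Z$ and $j\notin Z$, we write
\[
 P_j(Z)\ =\ \prod_{i\in Z}\Big(1\oplus\frac{\pi_i}{\pi_j}\Big).
\]

\begin{df}
A finite family $(t_j)_{j\in E}$ in $\R_{\geq0}$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
 t_e\ \leq\ \max_{j\in E-e}\ t_j\,P_j(E-e-j)
\end{equation}
for all $e\in E$ and all $\pi\in\R_{>0}^{E-e}$. An empty maximum is $0$.
\end{df}

\begin{lemma}\label{lemma:balanced}
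Inserting or deleting zeros does not affect whether a family is balanced. The balanced sums form the null set of a tract $\hT_\oplus$, which has the same null sums with at most three terms as $\T_\oplus$.
\end{lemma}

\begin{proof}
All factors of $P_j$ are at least $1$. Hence \eqref{eq:balanced} is preserved when we insert further terms. This covers the insertion of zeros, and it shows that the balanced sums form an ideal. To delete a zero, let its weight tend to $0$; the corresponding factors tend to $1$ by continuity.

A single positive term is not balanced, and two terms are balanced if and only if they are equal. For three positive terms $a,b,c$, the inequality for $a$ says that
\[
 a\ \leq\ \max\big\{b(1\oplus x),\ c(1\oplus x^{-1})\big\}\qquad\text{for all }x>0.
\]
By monotonicity, the right hand side is smallest at $x=c/b$, where it equals $b\oplus c$.
\end{proof}

\subsection{Perfection}
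As in the theory of valuated matroids \cite{DW2,Murota}, we argue with a basis of maximal weight. Here the weight includes a factor of Vandermonde type.

\begin{prop}\label{prop:perfect}
The tract $\hT_\oplus$ is perfect.
\end{prop}

\begin{proof}
Let $\varphi$ be a Grassmann--Pl\"ucker function on $E$ with vector $X$ and covector $Y$. Suppose that $(X_jY_j)$ is not balanced. Then there are an element $0\in E$ and weights $\pi$ on $E-0$ such that $X_0Y_0>0$ and
\begin{equation}\label{eq:fail}
 X_0Y_0\ >\ X_lY_l\,P_l(E-0-l)\qquad\text{for all }l\neq0.
\end{equation}
Since $X$ is a vector, for every basis $A$ that contains $0$ there is a $j\notin A$ with
\begin{equation}\label{eq:V}
 \varphi(A)\,X_0\ \leq\ \varphi(A-0+j)\,X_j\,P_j(E\setminus(A+j)).
\end{equation}
Since $Y$ is a covector, for every basis $A'$ that avoids $0$ there is an $l\in A'$ with
\begin{equation}\label{eq:C}
 \varphi(A')\,Y_0\ \leq\ \varphi(A'+0-l)\,Y_l\,P_l(A'-l).
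\end{equation}
In particular, some basis contains $0$. The statements \eqref{eq:fail}--\eqref{eq:C} remain true if we replace the vanishing $X_j$ by small positive numbers. So we assume that all $X_j$ are positive.

For $Z\subseteq E-0$, let
\[
 W(Z)\ =\ \prod_{\{i,j\}\subseteq Z}(\pi_i\oplus\pi_j)\ \Big/\ \prod_{i\in Z}\pi_i^{|Z|-1}.
\]
Then $W(Z+j)/P_j(Z)$ does not depend on $j\notin Z$. Among the bases that contain $0$, choose one, $A$, that maximizes
\[
 w(A)\ =\ \frac{\varphi(A)}{W(E\setminus A)}\ \prod_{a\in A}X_a.
\]
Take $j$ as in \eqref{eq:V}. Then $A'=A-0+j$ is a basis. Take $l$ as in \eqref{eq:C}. Then $Y_l>0$, and $A''=A'+0-l$ is a basis that contains $0$. Let $Z=E\setminus(A+j)$. Combining \eqref{eq:V} and \eqref{eq:C} gives
\[
 \varphi(A)\,X_0Y_0\ \leq\ \varphi(A'')\,X_jY_l\,P_j(Z)\,P_l(A'-l).
\]
Since $E-0=Z\sqcup A'$, inequality \eqref{eq:fail} reads $X_0Y_0>X_lY_l\,P_l(Z)\,P_l(A'-l)$. Therefore
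\[
 \varphi(A)\,X_l\,P_l(Z)\ <\ \varphi(A'')\,X_j\,P_j(Z).
\]
The complements of $A$ and $A''$ are $Z+j$ and $Z+l$, so
\[
 \frac{w(A'')}{w(A)}\ =\ \frac{\varphi(A'')\,X_j\,P_j(Z)}{\varphi(A)\,X_l\,P_l(Z)}\ >\ 1.
\]
This contradicts the choice of $A$.
\end{proof}

\begin{rem}
For $\oplus=+$, this tract is not covered by the modified strong fusion rule of \cite{BZ}. Take $\gamma=1+(1-3\epsilon)$, $\alpha=1$ and $\beta=\epsilon+\epsilon+\epsilon$ as formal sums, with $\epsilon>0$ small. Then $\alpha+\gamma$ and $\beta+\gamma$ are balanced (see the proof of Corollary \ref{cor:hull}), while $\gamma$ and $\alpha+\beta$ are not.
\end{rem}

\subsection{Realization of balanced sums}
For $d\in\R_{\geq0}^{m+1}$, let $Q_j(d)=\prod_{i\neq j}(d_i\oplus d_j)$.

\begin{lemma}\label{lemma:brouwer}
If $t_0,\dotsc,t_m>0$ are balanced, then there is a $d\in\R_{\geq0}^{m+1}$ with $t_jQ_j(d)=1$ for all $j$.
\end{lemma}

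\begin{proof}
Let $g_j(d)=t_jQ_j(d)$, and let $p$ be the nearest point projection onto the standard simplex in $\R^{m+1}$. By Brouwer's theorem, the map $d\mapsto p(d-g(d))$ has a fixed point $d$ in the simplex. It satisfies $\langle g(d),d'-d\rangle\geq0$ for all $d'$ in the simplex. This means that $g_j(d)$ equals $\lambda=\min_ig_i(d)$ whenever $d_j>0$.

Since $Q_j(d)\geq d_j^m$, we have $\lambda>0$. So no $Q_j(d)$ vanishes, and at most one $d_j$ is zero. If $g_j(d)=\lambda$ for all $j$, we replace $d$ by $\lambda^{-1/m}d$ and are done.

Otherwise, after relabeling, $d_0=0$, $g_0(d)>\lambda$ and $g_j(d)=\lambda$ for $j\geq1$. For the weights $\pi_j=1/d_j$, we find
\[
 t_j\,P_j([m]-j)\ =\ t_j\prod_{i\neq0,j}\frac{d_i\oplus d_j}{d_i}\ =\ \frac{t_jQ_j(d)}{Q_0(d)}\ =\ \frac{\lambda}{Q_0(d)}\ <\ t_0
\]
for all $j\geq1$. This contradicts \eqref{eq:balanced}.
\end{proof}

The next construction imitates the identity $\sum_j\prod_{i\neq j}(x_j-x_i)^{-1}=0$, which is a Pl\"ucker relation for points on a rational normal curve.

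\begin{prop}\label{prop:vandermonde}
Let $d_0,\dotsc,d_m\geq0$, with at most one of them zero. Then the formal sum $\sum_jQ_j(d)^{-1}$ is a Pl\"ucker sum of a weak $\T_\oplus$-representation of $U_{m,2m}$.
\end{prop}

\begin{proof}
Let $S=\{0,\dotsc,m\}$, $|T|=m-1$ and $E=S\sqcup T$. For distinct $i,j\in E$, define
\[
 B_{ij}\ =\ \begin{cases}
  d_i\oplus d_j&\text{if }i,j\in S,\\
  \epsilon&\text{if }i,j\in T,\\
  1&\text{otherwise,}
 \end{cases}
\]
where $\epsilon>0$ satisfies $\epsilon(d_i\oplus d_j)\leq1$ for all $i,j\in S$. We claim that for distinct $i,j,k,l$,
\begin{equation}\label{eq:ptolemy}
 B_{ij}B_{kl}\ \leq\ B_{ik}B_{jl}\,\oplus\,B_{il}B_{jk}.
\end{equation}

If at least two of the indices lie in $T$, then the largest of the three products occurs twice, and the claim follows. If exactly one lies in $T$, say $l$, then the claim follows from $B_{ik}\geq d_i$ and $B_{jk}\geq d_j$.

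If all four lie in $S$, we may assume by symmetry that $d_k$ is the largest of the four values. Then
\[
 B_{ik}B_{jl}\ \geq\ d_k(d_j\oplus d_l)\ =\ d_kd_j\oplus d_kd_l\ \geq\ d_jd_k\oplus d_jd_l\ =\ d_jB_{kl}.
\]
In the same way, $B_{il}B_{jk}\geq d_iB_{kl}$. These two bounds imply \eqref{eq:ptolemy}.

Now put $V(A)=\prod_{\{a,b\}\subseteq A}B_{ab}>0$ for $A\subseteq E$, and let $\rho$ be the restriction of $V$ to the $m$-element sets. The product $\rho(A+i+j)\rho(A+k+l)$ equals $B_{ij}B_{kl}$ times a factor that is symmetric in $i,j,k,l$. By \eqref{eq:ptolemy}, $\rho$ is a weak representation of $U_{m,2m}$. Finally,
\[
 \rho(S-j)\,\rho(T+j)\ =\ V(S)\,V(T)\,Q_j(d)^{-1}
\]
for $j\in S$, and we remove the constant factor by rescaling $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
A weak $\T_\oplus$-representation is a weak $\hT_\oplus$-representation. It is strong over $\hT_\oplus$ by Proposition \ref{prop:perfect} and Theorem \ref{thm:rank2}. This proves (1)$\Rightarrow$(4). The implication (4)$\Rightarrow$(3) is Lemma \ref{lemma:brouwer}. In (3), at most one $d_j$ is zero, so (3)$\Rightarrow$(2) is Proposition \ref{prop:vandermonde}. The implication (2)$\Rightarrow$(1) is trivial.

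A tract $F$ with the same $3$-term relations as $\T_\oplus$ has the same weak representations. So $F$ is excellent if and only if it contains all sums of type (1), and these are the balanced sums.
\end{proof}

We write $\hT_q$ for $\hT_\oplus$ when $a\oplus b=(a^{1/q}+b^{1/q})^q$.

\begin{cor}\label{cor:hull}
Let $0<q<\infty$. The identity map $\T_q\to\hT_q$ is a morphism, and every morphism from $\T_q$ to an excellent tract factors through it. Thus $\hT_q$ is the smallest excellent tract that contains $\T_q$, and also the smallest perfect one.
\end{cor}

\begin{proof}
After taking $q$-th roots, we may assume that $q=1$. If the weights on $E-e$ add up to $1$, then $P_j(E-e-j)\geq1/\pi_j$. Hence
\[
 \max_{j\neq e}\,t_jP_j(E-e-j)\ \geq\ \max_{j\neq e}\,t_j/\pi_j\ \geq\ \sum_{j\neq e}t_j,
\]
so null sums of $\T_1$ are balanced. A morphism to an excellent tract sends weak representations to strong ones. By Theorem \ref{thmB}, it therefore sends balanced sums to null sums.
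\end{proof}

\section{The optimal exponent}\label{sec:exponent}

From now on, $\oplus=+$ and $m\geq2$. For a positive probability vector $\pi$ on $[m]$, we write
\[
 P_j(\pi)=\prod_{i\neq j}\Big(1+\frac{\pi_i}{\pi_j}\Big),\qquad
 H(\pi)=-\sum_j\pi_j\log\pi_j,\qquad
 \Psi(\pi)=\sum_j\pi_j\log P_j(\pi).
\]
With $h(a,b)=(a+b)\log(a+b)-a\log a-b\log b\geq0$, we have $\Psi(\pi)=\sum_{i<j}h(\pi_i,\pi_j)$. In particular, $\Psi$ and $H$ extend continuously to the closed simplex.

\subsection{An entropy inequality}
Bristiel and Caputo \cite[Thm.\ 1.1, case $\ell=2$]{BC} proved that every probability vector $\pi$ on $[m]$ satisfies
\[
 \sum_{i<j}\Big(\pi_i\log\frac{2\pi_i}{\pi_i+\pi_j}+\pi_j\log\frac{2\pi_j}{\pi_i+\pi_j}\Big)
 \ \geq\ \frac{(m-1)\log2}{\log m}\,\big(\log m-H(\pi)\big).
\]
The left hand side equals $(m-1)\log2-\Psi(\pi)$. So their inequality says that
\begin{equation}\label{eq:BC}
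 \Psi(\pi)\ \leq\ c_m\,H(\pi).
\end{equation}

For $\kappa\in\{0,1\}$ and $t=(t_1,\dotsc,t_m)\in\R_{>0}^m$, define the continuous function $L_\kappa$ by
\[
 \log L_\kappa(t)\ =\ \max_\pi\ \Big(\sum_j\pi_j\log t_j+\Psi(\pi)+\kappa H(\pi)\Big),
\]
where $\pi$ ranges over the closed simplex.

\begin{lemma}\label{lemma:L}
There is a positive probability vector $\pi$ with $t_jP_j(\pi)=L_\kappa(t)\,\pi_j^\kappa$ for all $j$. Moreover, for $c=c_m+\kappa$,
\[
 L_\kappa(t)\ \leq\ \big(t_1^{1/c}+\dotsb+t_m^{1/c}\big)^c.
\]
\end{lemma}

\begin{proof}
Moving mass $\epsilon$ from a positive coordinate to a vanishing one increases the objective function by at least $\epsilon\log(1/\epsilon)-O(\epsilon)$. So a maximizer $\pi$ is positive. Since $\partial_j\Psi=\log P_j$, the Lagrange conditions say that
\[
 \log t_j+\log P_j(\pi)-\kappa\log\pi_j
\]
does not depend on $j$. Averaging with respect to $\pi$ shows that the common value is $\log L_\kappa(t)$. By \eqref{eq:BC} and Jensen's inequality,
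\[
 \log L_\kappa(t)\ \leq\ \sum_j\pi_j\log t_j+cH(\pi)
 \ =\ c\sum_j\pi_j\log\frac{t_j^{1/c}}{\pi_j}\ \leq\ c\log\sum_jt_j^{1/c}.\qedhere
\]
\end{proof}

\subsection{Weak representations as strong representations}

\begin{proof}[Proof of Theorem \ref{thmC}]
After taking $q$-th roots, we may assume that $q=1$. A nonzero Pl\"ucker sum of a weak representation of $J$ is balanced, and it has $k+1$ terms $t_0,\dotsc,t_k$ with $1\leq k\leq m$. Let $t_0$ be the largest. If $k=1$, then $t_0=t_1$. If $k\geq2$, we apply \eqref{eq:balanced} with the weights from Lemma \ref{lemma:L} and obtain
\[
 t_0\ \leq\ L_0(t_1,\dotsc,t_k)\ \leq\ \big(t_1^{1/c_k}+\dotsb+t_k^{1/c_k}\big)^{c_k}.
\]
So the sum is null in $\T_{c_k}$, and hence in $\T_{c_m}$.

For the optimality, apply Proposition \ref{prop:vandermonde} to $d=(0,1,\dotsc,1)$. This gives a Pl\"ucker sum with $t_0=1$ and $t_1=\dotsb=t_m=2^{1-m}$. It is null in $\T_c$ only if $1\leq m\,2^{(1-m)/c}$, that is, only if $c\geq c_m$.
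\end{proof}

\begin{ex}
Let $m=3$, and take $\pi$ and $L=L_0(t)$ from Lemma \ref{lemma:L}. For any other weights $\pi'$, an index $j$ that minimizes $\pi'_j/\pi_j$ satisfies $P_j(\pi')\geq P_j(\pi)$. So a sum with largest term $t_0$ is balanced if and only if $t_0\leq L$. Expanding $(\pi_1+\pi_2)(\pi_1+\pi_3)(\pi_2+\pi_3)$ gives
\[
 P_1^{-1}+P_2^{-1}+P_3^{-1}+2(P_1P_2P_3)^{-1/2}\ =\ 1.
\]
Hence $L=t_1+t_2+t_3+2\sqrt{t_1t_2t_3/L}$, which yields the inequality stated in the introduction.
\end{ex}

\begin{rem}
The Pl\"ucker relations with at most $m+1$ terms do not imply those with $m+2$ terms, for any $m\geq2$. To see this, take the tract whose null sums are those of $\T_1$ for at most three terms and those of $\T_{c_m}$ otherwise. By the proof above, every Pl\"ucker sum of a weak representation with at most $m+1$ terms is null. The extremal sum for $U_{m+1,2m+2}$ is not.
\end{rem}

\section{Lorentzian polynomials}\label{sec:lorentzian}

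We use two results of Br\"and\'en and Huh. Let $f=\sum_\beta\rho(\beta)x^\beta/\beta!$ be a nonzero homogeneous polynomial of degree $r\geq2$ with nonnegative coefficients. First, $f$ is Lorentzian if and only if its support $J$ is M-convex and the Hessian of $\partial^\gamma f$ has at most one positive eigenvalue whenever $|\gamma|=r-2$ \cite[Thm.\ 2.25]{BH}. Second, if $f$ is Lorentzian, then so is $\sum_\beta\rho(\beta)^px^\beta/\beta!$ for $0<p\leq1$ \cite[Prop.\ 3.25]{BH}.

The \emph{Pl\"ucker sums of $f$} are those of the function $\alpha\mapsto\rho(\delta^-+\Sigma\alpha)$.

\subsection{The upper bound}
We call a Pl\"ucker datum $\varphi$ of order $s$ with values in $\R_{\geq0}$ \emph{Lorentzian} if, for every $A\subseteq E$ with $|A|=s-2$, the matrix $(\varphi(A,x,y))_{x,y\in E\setminus A}$ has at most one positive eigenvalue. The data $\varphi_i$ are then Lorentzian too.

The data that Lemma \ref{lemma:datum} attaches to a Lorentzian polynomial are Lorentzian. Indeed, their matrices arise from Hessians by repeating or deleting indices and then erasing the nonnegative diagonal. Neither step increases the number of positive eigenvalues.

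\begin{prop}\label{prop:lorupper}
Let $\varphi$ be a Lorentzian datum of order $s$, and let $t_j=X_jY_j$. Then $t_0\leq\sum_{j=1}^st_jP_j(\pi)$ for all positive weights $\pi$ on $[s]$.
\end{prop}

\begin{proof}
We use induction on $s$. For $s=1$, we have $t_0=t_1$. Let $s\geq2$ and $t_0>0$. Choose numbers $z_j>X_jP_j(\pi)$ for $j\in[s]$, and put $u_{ji}=\pi_j/(\pi_i+\pi_j)$. Deleting the weight $\pi_i$ multiplies $P_j$ by $u_{ji}$. So the inductive hypothesis for $\varphi_i$ and Lemma \ref{lemma:descent}(1) give
\[
 X_0B_{0i}\ \leq\ \sum_{j=1}^sz_j\,u_{ji}\,B_{ij}\qquad\text{for }i\in[s].
\]
Multiply by $z_i$ and sum over $i$. Since $u_{ij}+u_{ji}=1$, we obtain
\begin{equation}\label{eq:avg}
 X_0\,b\ \leq\ \frac12\sum_{i,j=1}^sz_iz_jB_{ij},\qquad\text{where}\quad b=\sum_{i=1}^sz_iB_{0i}.
\end{equation}
By Lemma \ref{lemma:descent}(2), we have $b>0$.

The matrix $\left(\begin{smallmatrix}B&Y\\Y^\top&0\end{smallmatrix}\right)$, indexed by $S+f_2$, has at most one positive eigenvalue. This implies that $x^\top Bx\leq0$ whenever $\sum_jx_jY_j=0$. For if $x^\top Bx>0$, then the orthogonal complement of $(x,0)$ contains the last basis vector. That vector is isotropic and not in the radical, so the complement contains a second positive direction.

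We apply this to $x=(-w/Y_0,z_1,\dotsc,z_s)$ with $w=\sum_{j=1}^sz_jY_j$, and find that
\[
 \frac12\sum_{i,j=1}^sz_iz_jB_{ij}\ \leq\ \frac{w}{Y_0}\,b.
\]
Together with \eqref{eq:avg}, this gives $t_0\leq w$. Now let each $z_j$ tend to $X_jP_j(\pi)$.
\end{proof}

\subsection{Extremal polynomials}

\begin{prop}\label{prop:lorlower}
Let $\pi$ be a positive probability vector on $[m]$. Then
\[
 \big(1,\ \pi_1/P_1(\pi),\ \dotsc,\ \pi_m/P_m(\pi)\big)
\]
is a limit of the tuples of terms of Pl\"ucker sums of Lorentzian polynomials with support $U_{m,2m}$.
\end{prop}

\begin{proof}
Let $S=\{0,\dotsc,m\}$ and $|T|=m-1$, and choose a further weight $\pi_0>0$. For $A\subsetneq S$, put
\[
 V(A)=\prod_{\{i,j\}\subseteq A}(\pi_i^{-1}+\pi_j^{-1})
 \qquad\text{and}\qquad
 M(A)=V(A)\sum_{j\in S\setminus A}\pi_j.
\]
For $A\subseteq S$ and $I\subseteq T$ with $|A|+|I|=m$, define $\rho(A\cup I)=\epsilon^{\binom{|I|}2}M(A)$. We claim that the multi-affine polynomial with these coefficients is Lorentzian for small $\epsilon>0$.

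Fix $A$ and $I$ with $|A|+|I|=m-2$. The set $S'=S\setminus A$ has at least three elements. After rescaling, the corresponding Hessian is the following quadratic form in $x\in\R^{S'}$ and $y\in\R^{T\setminus I}$:
\begin{equation}\label{eq:hessian}
 x^\top Dx+2u\sum_ix_i+\epsilon M(A)\Big(u^2-\sum_ky_k^2\Big),\qquad u=\sum_ky_k.
\end{equation}
Here $D_{ii}=0$ and $D_{ij}=M(A+i+j)/\big(M(A+i)M(A+j)\big)$ for $i\neq j$.

Let $\sigma=\sum_{i\in S'}\pi_i$ and $a_i=\pi_i(\sigma-\pi_i)$. In a Euclidean space with an orthonormal basis $e_{\{i,j\}}$ indexed by the pairs in $S'$, consider the points
\[
 p_i\ =\ a_i^{-1}\sum_{j\in S'-i}\sqrt{\pi_i\pi_j}\;e_{\{i,j\}}.
\]
For $i\neq j$, we have
\[
 V(A)\,D_{ij}\ =\ \frac{(\pi_i+\pi_j)(\sigma-\pi_i-\pi_j)}{a_ia_j}
 \ =\ \frac1{a_i}+\frac1{a_j}-\frac{2\pi_i\pi_j}{a_ia_j}\ =\ \|p_i-p_j\|^2.
\]
If $\sum x_ip_i=0$, then $x_i/a_i=-x_j/a_j$ for all $i\neq j$, and this forces $x=0$ because $|S'|\geq3$. On the hyperplane $\sum x_i=0$, we have $V(A)\,x^\top Dx=-2\|\sum x_ip_i\|^2$. So $D$ is negative definite there.

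It follows that the form $x^\top Dx+2u\sum x_i$ in the variables $(x,u)$ is the orthogonal sum of a negative definite form and a hyperbolic plane. It is nondegenerate with one positive eigenvalue, and it stays so if we add $\epsilon M(A)u^2$ for small $\epsilon$. The resulting form bounds \eqref{eq:hessian} from above. This proves the claim.

Up to a common factor, which we may adjust by rescaling $\rho$, the terms $\rho(S-j)\rho(T+j)$ for $j\in S$ are
\[
 t_j\ =\ \pi_j\sum_{i\in S-j}\pi_i\ \Big/\ \prod_{i\in S-j}(\pi_i^{-1}+\pi_j^{-1}).
\]
As $\pi_0\to\infty$, we have $t_0/\pi_0\to\pi_1\dotsm\pi_m$ and $t_j/\pi_0\to\pi_1\dotsm\pi_m\cdot\pi_j/P_j(\pi)$ for $j\geq1$.
\end{proof}

\subsection{The Pl\"ucker sums of Lorentzian polynomials}

\begin{proof}[Proof of Theorem \ref{thmD}]
In Proposition \ref{prop:lorupper}, any element of $S$ can play the role of $0$. Letting the weights of the vanishing terms tend to $0$, we see that the nonzero terms of a Pl\"ucker sum satisfy \eqref{eq:lor}. In particular, a single term cannot occur, and two terms are equal. The condition \eqref{eq:lor} is closed, so it passes to limits.

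Conversely, assume \eqref{eq:lor}, and let $t=(t_1,\dotsc,t_m)$. For the weights of Lemma \ref{lemma:L}, we have $\sum_jt_jP_j(\pi)=L_1(t)$. Hence $t_0\leq L_1(t)$ and $\max_{j\geq1}t_j<L_1(t)$. After increasing $t_0$ slightly if necessary and rescaling, we may assume that
\[
 \max_{j\geq1}\,t_j\ <\ t_0=1\ \leq\ L_1(t).
\]
Write $t^\lambda=(t_1^\lambda,\dotsc,t_m^\lambda)$. The function $\lambda\mapsto L_1(t^\lambda)$ is continuous, and it tends to $0$ as $\lambda\to\infty$ by Lemma \ref{lemma:L}. Choose $\lambda\geq1$ with $L_1(t^\lambda)=1$. Then $t_j^\lambda=\pi_j/P_j(\pi)$ for some positive probability vector $\pi$. By Proposition \ref{prop:lorlower}, $(1,t^\lambda)$ is a limit of the required kind. Raising all coefficients to the power $1/\lambda$ shows the same for $(1,t)$.

Equal weights in \eqref{eq:lor} give $t_0\leq2^{m-1}\sum_{j\geq1}t_j$. A Pl\"ucker sum with $k+1\geq3$ terms satisfies $t_0\leq L_1(t_1,\dotsc,t_k)$, so it is null in $\T_{1+c_k}$ by Lemma \ref{lemma:L}. This proves the two bounds.

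For uniform $\pi$, the limit in Proposition \ref{prop:lorlower} has $t_0=1$ and $t_j=1/(m2^{m-1})$. It satisfies the first bound with equality. It is null in $\T_c$ only if $m^c\geq m2^{m-1}$, that is, only if $c\geq1+c_m$. Since these conditions are closed, both constants are optimal.
\end{proof}

\begin{cor}\label{cor:exchange}
Let $\sum_A\rho(A)x^A$ be a multi-affine Lorentzian polynomial of degree $r\geq2$. For all $A,A'$ in its support and $i\in A\setminus A'$, there is a $j\in A'\setminus A$ with
\[
 \rho(A)\,\rho(A')\ \leq\ r2^{r-1}\,\rho(A-i+j)\,\rho(A'+i-j).
\]
The constant $r2^{r-1}$ is optimal.
\end{cor}

\begin{proof}
The product $\rho(A)\rho(A')$ and the products $\rho(A-i+j)\rho(A'+i-j)$ for $j\in A'\setminus A$ form a Pl\"ucker sum of order $s=|A\setminus A'|\leq r$. Proposition \ref{prop:lorupper} with equal weights gives the inequality with the constant $s2^{s-1}$. For the optimality, apply Proposition \ref{prop:lorlower} with $m=r$ and uniform $\pi$, and take $A=T+0$, $A'=S-0$ and $i=0$.
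\end{proof}

\begin{rem}
The introduction of \cite{BHKKL} mentions that Lorentzian polynomials are representations over $\T_2$. This has to be read in the weak sense, as in \cite{BHKL2}, since $1+c_m>2$ for all $m\geq3$.
\end{rem}

\end{document}
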